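\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,fullpage,enumerate}

\title{The moduli scheme of affine spherical varieties in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\renewcommand{\k}{\Bbbk}
\renewcommand{\>}{\rangle}
\newcommand{\<}{\langle}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ms}{\mathrm M_\Gamma}
\newcommand{\Tad}{T_{\mathrm{ad}}}
\newcommand{\tg}{\mathrm T_{X_0}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
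\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We extend the Alexeev--Brion moduli scheme $\ms$ to every characteristic other than $2$. It parametrizes the affine spherical varieties with weight monoid $\Gamma$ whose coordinate ring has a good filtration. For every normal monoid $\Gamma$ we prove that the reduced irreducible components of $\ms$ are affine spaces. This statement, conjectured by Brion, was known in characteristic $0$. In characteristic $2$ the moduli functor need not be representable.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $\k$ of characteristic $p\ge0$. A normal affine $G$-variety $X$ is spherical if a Borel subgroup has a dense orbit in it. The weights of the Borel eigenfunctions on $X$ make up its \textbf{weight monoid}. This is a finitely generated monoid $\Gamma$ of dominant weights, and it is \textbf{normal}, meaning that $\Gamma=\Z\Gamma\cap\Q_{\ge0}\Gamma$. For $p=0$, Alexeev and Brion \cite{AB} assembled the varieties with weight monoid $\Gamma$ into an affine scheme $\ms$. The adjoint torus $\Tad$ acts on $\ms$, the orbits are the isomorphism classes, and there is one fixed point $X_0$. Brion \cite{Br13} predicted the following; we use the formulation of \cite{BVS}.

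\begin{conjecture}\label{conj}
For a normal monoid $\Gamma$, every irreducible component of $(\ms)_{\mathrm{red}}$ is an affine space.
\end{conjecture}

Special cases were settled by Jansou \cite{Jansou}, by Bravi and Cupit-Foutou \cite{BC} and by Papadakis and Van Steirteghem \cite{PVS1,PVS2}. Bravi and Van Steirteghem \cite[Theorem~1.2]{BVS} proved the conjecture for all free monoids, and Avdeev and Cupit-Foutou \cite{ACF1} for all normal ones. The latter authors also showed that $\ms$ can be non-reduced \cite{ACF2}. All of this work, starting with the construction of $\ms$, is in characteristic $0$.

In this paper we allow positive characteristic. Then $\Gamma$ no longer determines the $G$-module $\k[X]$. The counterpart of a decomposition into simple modules is a \textbf{good filtration}, that is, a filtration by dual Weyl modules, and we consider the varieties whose coordinate ring has one. They are the varieties whose contraction in the sense of Grosshans \cite{Gr} is $X_0$, the spectrum of the direct sum of the dual Weyl modules indexed by $\Gamma$. The condition is automatic for $p=0$. For odd $p$ it holds, for instance, for reductive groups and for symmetric spaces of simply connected groups \cite{vdK}. Definition~\ref{def:type} gives the corresponding moduli functor, which for $p=0$ is that of \cite{AB}.

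\begin{theorem}[Corollary~\ref{cor:finite} and Theorem~\ref{thm:main}]\label{thm:A}
Let $p\ne2$ and let $\Gamma$ be a normal monoid of dominant weights. The moduli functor is represented by an affine scheme $\ms$ of finite type, and $(\ms)_{\mathrm{red}}$ is a union of coordinate subspaces of a multiplicity-free $\Tad$-module. The weights of each of these subspaces are linearly independent. In particular, all $\Tad$-orbit closures and all irreducible components of $(\ms)_{\mathrm{red}}$ are affine spaces.
\end{theorem}

As a consequence, the finiteness theorem of \cite{AB}, Losev's uniqueness theorem \cite[Theorem~1.2]{Lo} and the freeness of the root monoid \cite{BVS,ACF1} hold for these varieties in odd characteristic (Corollary~\ref{cor:unique}). Neither hypothesis of Theorem~\ref{thm:A} can be dropped. For $p=2$ the functor already fails to be representable for $\SL(2)$ (Remark~\ref{rem:two}). For every odd $p$ there is a non-normal $\Gamma$ such that $\ms$ has infinitely many orbits and a singular orbit closure (Remark~\ref{rem:nonnormal}).

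As in \cite{BC,BVS,ACF1}, the starting point is the tangent space $\tg\ms$. For $p=0$ its weights are spherically closed spherical roots of $G$. In general we find two further possibilities.

\begin{theorem}[Theorem~\ref{thm:tangent}]\label{thm:B}
Let $p\neq 2$ and let $\Gamma$ be normal. Up to the sign of the action, a weight of $\tg\ms$ is a spherically closed spherical root of $G$, or $p^k\alpha$ with $p>0$ and $\alpha$ a simple root, or $2\alpha_1+\alpha_2$ with support of type $\mathsf A_2$ and $p=3$. Every weight that is not a simple root has multiplicity one.
\end{theorem}

The weights $p^k\alpha$ do occur, and they produce components that have no counterpart in characteristic $0$ (Remark~\ref{rem:frobenius}). We do not determine which coordinate subspaces occur in Theorem~\ref{thm:A}, nor the nilpotent structure of $\ms$.

To prove Theorem~\ref{thm:B} we attach to a tangent vector a cocycle of an isotropy group, as in \cite[Proposition~1.15]{AB}, and analyze it by root combinatorics modeled on \cite{BC} and \cite[Section~3]{BVS}. The facets of $\Gamma$ restrict the values of the cocycle; this takes the place of the extension criterion of \cite{PVS2}. In characteristic $0$ one passes from the tangent space to the components by means of Knop's theorem \cite[Theorem~1.3]{Kn96}. We show instead that two coordinates whose weights form an acute angle cannot both be nonzero at a point. The idea of controlling angles comes from the work of Brion \cite{Br90} and, in positive characteristic, of Knop \cite{Kn14} on valuation cones. Our proof uses neither these results nor the classification of spherical varieties.

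\subsection*{Notation}
Except in Remark~\ref{rem:two} we assume $p\ne2$. The letter $q$ stands for a power $p^k$ with $k\ge0$, and $q=1$ if $p=0$. We fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$. We write $\Lambda$ for the character group of $T$, $S$ for the set of simple roots and $(\cdot,\cdot)$ for an inner product invariant under the Weyl group. The support $\supp\gamma$ of $\gamma\in\N S$ consists of the simple roots occurring in $\gamma$. Within a connected support, simple roots $\alpha_i$ and fundamental weights $\omega_i$ carry the numbering of \cite{Bo}.

We fix Chevalley root vectors $e_\beta$, with divided powers $e_\beta^{(k)}$. A vector in a rational $U$-module is invariant if and only if all $e_\alpha^{(k)}$ with $\alpha\in S$ and $k\ge1$ kill it. For $\alpha,\alpha'\in S$ and $k\geq 1$ we have
\begin{equation}\label{eq:serre}
\sum_{i=0}^k(-1)^ie_\alpha^{(k-i)}e_{\alpha'}e_\alpha^{(i)}=0\qquad\text{unless $k\alpha+\alpha'$ is a root.}
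\end{equation}
For $\lambda\in\Lambda$ we put $V(\lambda)^*=\{f\in\k[G]: f(gb)=\lambda(b)f(g)\text{ for } g\in G,\ b\in B\}$. This is zero unless $\lambda$ is dominant, in which case its dual $V(\lambda)$ is the Weyl module. Evaluation at the identity is a highest weight vector $v_\lambda\in V(\lambda)$, and $f_\lambda\in V(\lambda)^*$ is the $B^-$-eigenvector of weight $-\lambda$ with $f_\lambda(1)=1$. We normalize the weight monoid of $X$ to be the set of $\lambda$ such that $\k[X]$ has a $B^-$-eigenvector of weight $-\lambda$. This differs from \cite{AB} by the involution $-w_0$.

\section{The moduli scheme $\ms$}\label{sec:moduli}

Here $\Gamma$ may be any finitely generated monoid of dominant weights. We describe the variety $X_0$ near its base point and use the result to construct $\ms$.

\subsection{The variety $X_0$}
The subalgebra $A_0=A_0(\Gamma)=\bigoplus_{\lambda\in\Gamma}V(\lambda)^*$ of $\k[G]$ is graded by $\Gamma$, and is finitely generated by \cite[II.14.20]{J}. Put $X_0=\Spec A_0$ and let $x_0\in X_0$ be evaluation at the identity. Let $I$ be the set of simple roots orthogonal to $\Gamma$, let $P\supset B$ be the corresponding parabolic subgroup, and let $R_u^+$ be the set of positive roots whose support is not contained in $I$.

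If $\lambda$ is the sum of a finite set of generators of $\Gamma$, then $f_\lambda$ is a section of an ample line bundle on $G/P$, and it is nonzero exactly on the big cell. Hence $A_0[f_\lambda^{-1}]=\k[P_u^-]\otimes\k[\Z\Gamma]$. So $x_0$ is a smooth point, with tangent space
\begin{equation}\label{eq:N}
N=\fa\oplus\bigoplus_{\beta\in R_u^+}\k\,\bar e_{-\beta},\qquad \fa=\Hom(\Z\Gamma,\k).
\end{equation}
As linear forms on $A_0$, the tangent vectors $\ell\in\fa$ and $\bar e_{-\beta}$ restrict on $V(\lambda)^*$ to $\ell(\lambda)v_\lambda$ and $e_{-\beta}v_\lambda$. We set $\bar e_{-\gamma}=0$ for $\gamma\notin R_u^+$. An integral linear form on $\Z\Gamma$ and its image in $\fa$ are denoted by the same letter.

The \textbf{twisted action} $b*a=\lambda(b)\,b\cdot a$ of $B$ on the elements of degree $\lambda$ fixes $x_0$, and so makes $N$ a $B$-module. The submodule $\fa$ is trivial and $\bar e_{-\beta}$ has weight $-\beta$. For $\alpha\in S$ and a positive root $\beta\ne\alpha$,
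\begin{equation}\label{eq:action}
e_\alpha\bar e_{-\alpha}=\alpha^\vee\in\fa,\qquad e_\alpha^{(k)}\bar e_{-\beta}=\pm\binom{r+k}{k}\bar e_{-(\beta-k\alpha)},
\end{equation}
where $r$ is the largest integer such that $\beta+r\alpha$ is a root.

\begin{lemma}\label{lem:inv}
Let $\beta\in R_u^+$ satisfy $e_\alpha\bar e_{-\beta}=0$ for all $\alpha\in S$. Then either $\beta$ is simple and $\beta^\vee=0$ in $\fa$, or $p=3$, $\beta=\alpha_1+\alpha_2$ in type $\mathsf G_2$ and $\alpha_1\in I$. In both cases $\beta\notin\Z\Gamma+p\Lambda$.
\end{lemma}

\begin{proof}
For simple $\beta$ use (\ref{eq:action}). Otherwise there is $\alpha\in S$ with $\beta-\alpha\in R_u^+$, because in characteristic $0$ the ideal $\operatorname{Lie}P_u$ of $\operatorname{Lie}U$ is generated by simple root vectors. By (\ref{eq:action}), $p$ divides $r+1$. This forces $p=3$, type $\mathsf G_2$, $\alpha=\alpha_1$ and $\beta=\alpha_1+\alpha_2$. Then $0=e_{\alpha_2}\bar e_{-\beta}=\pm\bar e_{-\alpha_1}$ gives $\alpha_1\in I$. For the last claim, pair $\beta$ with $\beta^\vee$, respectively $\alpha_1^\vee$.
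\end{proof}

\subsection{Algebras of type $\Gamma$}

\begin{definition}\label{def:type}
Let $C$ be a commutative $\k$-algebra. An \textbf{algebra of type $\Gamma$} over $C$ is a commutative $C$-algebra $A$ with a rational action of $G$, together with a $T$-equivariant isomorphism of $C$-algebras $A^{U^-}\simeq C\otimes A_0^{U^-}$. We require $A$ to be the union of an increasing sequence of $G$-stable $C$-submodules, starting with $0$, whose successive quotients are the modules $C\otimes V(\lambda)^*$, each $\lambda\in\Gamma$ occurring once. The \textbf{moduli functor} sends $C$ to the set of isomorphism classes of such algebras.
\end{definition}

A \textbf{law} over $C$ is a structure of commutative $C$-algebra with $G$-action on $C\otimes A_0$, with the standard unit and $T$-action, in which the multiplication and the operators $e_{\pm\alpha}^{(k)}$, $\alpha\in S$, differ from the standard ones by terms that lower the degree by nonzero elements of $\N S$. The matrix entries of the terms that lower the degree by $\gamma$ are the \textbf{constants of degree $\gamma$}. By \cite[II.1.20]{J}, being a law amounts to a system of homogeneous polynomial equations in the constants.

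A law is an algebra of type $\Gamma$. Indeed, for weight reasons the $f_\lambda$ are $U^-$-invariant and satisfy $f_\lambda f_\mu=f_{\lambda+\mu}$, and a look at leading terms shows that they span the invariants. Conversely, let $A$ be of type $\Gamma$. Let $A^{\le\lambda}$ and $A^{<\lambda}$ be the largest $G$-submodules all of whose weights are $\ge-\lambda$, respectively $>-\lambda$. Truncations of this kind are exact on modules with a good filtration \cite[II.A]{J}, so $A^{\le\lambda}/A^{<\lambda}\simeq C\otimes V(\lambda)^*$ for $\lambda\in\Gamma$. The given element $f_\lambda$ normalizes this isomorphism. A choice of $T$-equivariant $C$-linear sections $C\otimes V(\lambda)^*\to A^{\le\lambda}$ then identifies $A$ with a law. The isomorphisms between laws are the $T$-equivariant maps $\theta=1+\sum_{\gamma\ne0}\theta_\gamma$ that carry one to the other, where $\theta_\gamma$ lowers the degree by $\gamma\in\N S$.

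In particular an algebra of type $\Gamma$ over $\k$ has a filtration with graded ring $A_0$. So it is a finitely generated domain, and it is normal if $\Gamma$ is. For normal $\Gamma$, the spectra of these algebras are exactly the affine spherical varieties with weight monoid $\Gamma$ whose coordinate ring has a good filtration.

\begin{proposition}\label{prop:rep}
The moduli functor is represented by an affine scheme $\ms=\Spec\cR$. The ring $\cR$ is graded by $\N S\cap\Z\Gamma$, with $\cR_0=\k$.
\end{proposition}

\begin{proof}
Transporting a law by $\theta$ changes its constants of degree $\gamma$ by $d_\gamma(\theta_\gamma)$, plus terms that involve only smaller degrees. Here $d_\gamma$ is a fixed linear map defined over $\k$, and its kernel consists of the $G$-equivariant derivations of $A_0$ that lower the degree by $\gamma$. If such a derivation is nonzero, then $\gamma\in\Z\Gamma$, and its value at $x_0$ is a nonzero $U$-invariant vector of weight $-\gamma$ in $N$. Lemma~\ref{lem:inv} excludes this, so $d_\gamma$ is injective.

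Each entry of $d_\gamma(\theta_\gamma)$ is a finite linear combination of entries of $\theta_\gamma$. By injectivity these combinations have zero annihilator, so they span the space of all finite combinations. Hence $d_\gamma$ has a left inverse $r_\gamma$ which is also given by finite combinations, and which therefore makes sense over any $C$. Call a law \textbf{normalized} if $r_\gamma$ kills its constants of degree $\gamma$ for every $\gamma$. By induction on the height of $\gamma$, each law is carried to a normalized one by exactly one $\theta$. So the scheme of normalized laws represents the functor. Its equations are homogeneous.
\end{proof}

\subsection{Root monoids and tangent vectors}\label{sec:rootmonoid}
The grading defines an action of $\Tad$ on $\ms$, whose effect is to change the isomorphism $A^{U^-}\simeq A_0^{U^-}$. The orbits of $\k$-points are therefore the $G$-isomorphism classes, and $X_0$ is the fixed point. We let $\cT_\gamma$ be the dual of $(\cR_+/\cR_+^2)_\gamma$, and we call $\gamma$ a \textbf{weight of $\tg\ms$} if $\cT_\gamma\neq0$. An element of $\cT_\gamma$ is a normalized law over $\k[\epsilon]$, where $\epsilon^2=0$, all of whose nonzero constants are multiples of $\epsilon$ and have degree $\gamma$.

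The \textbf{root monoid} $\mathscr M_X$ of a $\k$-point $X$ is the set of degrees of the homogeneous elements of $\cR$ that do not vanish at $X$. The reduced orbit closure of $X$ is $\Spec\k[\mathscr M_X]$, so for $p=0$ this is the usual root monoid \cite[Proposition~2.13]{AB}. Suppose that $\gamma\ne0$ is not a sum of two nonzero elements of $\mathscr M_X$. Then evaluation at $X$ defines a vector $\xi_\gamma(X)\in\cT_\gamma$, which is nonzero if and only if $\gamma\in\mathscr M_X$. Its law arises from that of $X$ by multiplying the constants of degree $\gamma$ by $\epsilon$ and discarding the others.

\section{The weights of $\tg\ms$}\label{sec:tangent}

From now on $\Gamma$ is normal. Let $E(\Gamma)$ be the set of primitive linear forms $\delta\colon\Z\Gamma\to\Z$ that are nonnegative on $\Gamma$ and define a facet $\Gamma_\delta=\Gamma\cap\ker\delta$. By normality, these forms cut out $\Gamma$ in $\Z\Gamma$, the monoid $\Gamma_\delta$ generates $\ker\delta$, and the elements $\lambda\in\Gamma$ with $\delta(\lambda)=1$ generate $\Z\Gamma$. If $0\ne\gamma\in\N S\cap\Z\Gamma$, then $-\gamma$ is not dominant, so some $\delta\in E(\Gamma)$ is positive on $\gamma$.

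Let $I_\delta\supset I$ be the set of simple roots orthogonal to $\Gamma_\delta$. For $\alpha\in I_\delta\setminus I$, the restriction of $\alpha^\vee$ to $\Z\Gamma$ is a positive integer multiple of $\delta$. We call $\delta$ a \textbf{wall} if $I_\delta\ne I$, and \textbf{inner} otherwise. For $\alpha\in S\cap\Q\Gamma$, let $E_\alpha$ be the set of inner $\delta$ with $\delta(\alpha)>0$. A wall that is positive on $\alpha$ is necessarily proportional to $\alpha^\vee$. Finally, put $J(\gamma)=\supp\gamma\setminus I$.

\begin{theorem}\label{thm:tangent}
Let $\gamma$ be a weight of $\tg\ms$. Then $\gamma$ and $J(\gamma)$ appear in Table~\ref{table}, and the following hold.
\begin{enumerate}[\rm(a)]
\item If $\gamma=\alpha$ is simple then $\dim\cT_\gamma\le|E_\alpha|$. Otherwise $\dim\cT_\gamma=1$.
\item If $\gamma=q\alpha$ with $\alpha\in S$ and $q>1$, then every $\delta\in E(\Gamma)$ with $\delta(\gamma)>0$ has $\delta(\gamma)=1$.
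\item If $\gamma$ is not of the form $q\alpha$ with $\alpha\in S$ and $q\geq1$, then every $\delta\in E(\Gamma)$ with $\delta(\gamma)>0$ is a wall.
\item If $\gamma=2\alpha$ with $\alpha\in S$, then $\alpha^\vee$ is even on $\Gamma$. If $\gamma=2\alpha_1+\alpha_2$ in type $\mathsf A_2$, then $\alpha_1^\vee$ is divisible by $3$ on $\Gamma$. If $\gamma=\alpha+\alpha'$ in type $\mathsf A_1\times\mathsf A_1$, then $\alpha^\vee=\alpha'^\vee$ on $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop:simple}, \ref{prop:q}, \ref{prop:root} and~\ref{prop:nonroot} with (\ref{eq:key}).
\end{proof}

\begin{table}[ht]
\caption{possible weights of $\tg\ms$}\label{table}
\begin{tabular}{lll}
Support & $\gamma$ & $J(\gamma)$\\ \hline
$\mathsf A_1$ & $q\alpha$ or $2\alpha$ & $\{\alpha\}$\\
$\mathsf A_1\times\mathsf A_1$ & $\alpha+\alpha'$ & $\{\alpha,\alpha'\}$\\
$\mathsf A_n$, $n\ge2$ & $\alpha_1+\dots+\alpha_n$ & $\{\alpha_1,\alpha_n\}$\\
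$\mathsf A_2$, $p=3$ & $2\alpha_1+\alpha_2$ & $\{\alpha_1\}$\\
$\mathsf A_3$ & $\alpha_1+2\alpha_2+\alpha_3$ & $\{\alpha_2\}$\\
$\mathsf B_n$, $n\ge2$ & $\alpha_1+\dots+\alpha_n$ & $\{\alpha_1,\alpha_n\}$\\
 & $2(\alpha_1+\dots+\alpha_n)$ & $\{\alpha_1\}$\\
$\mathsf B_3$ & $\alpha_1+2\alpha_2+3\alpha_3$ & $\{\alpha_3\}$\\
$\mathsf C_n$, $n\ge3$ & $\alpha_1+2(\alpha_2+\dots+\alpha_{n-1})+\alpha_n$ & $\{\alpha_2\}$ or $\{\alpha_1,\alpha_2\}$\\
$\mathsf D_n$, $n\ge4$ & $2(\alpha_1+\dots+\alpha_{n-2})+\alpha_{n-1}+\alpha_n$ & $\{\alpha_1\}$\\
$\mathsf F_4$ & $\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$ & $\{\alpha_4\}$\\
$\mathsf G_2$ & $4\alpha_1+2\alpha_2$ & $\{\alpha_1\}$\\
 & $\alpha_1+\alpha_2$ & $\{\alpha_1,\alpha_2\}$
\end{tabular}
\end{table}

\begin{corollary}\label{cor:finite}
The scheme $\ms$ is of finite type.
\end{corollary}

\begin{proof}
By (b), a weight $q\alpha$ with $q>1$ is primitive in $\Z\Gamma$, so there is at most one for each $\alpha$. Hence $\cR_+/\cR_+^2$ is finite-dimensional, and homogeneous lifts of a basis generate $\cR$.
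\end{proof}

\subsection{Lifts and facets}
Fix $0\neq\gamma\in\N S\cap\Z\Gamma$ and $\xi\in\cT_\gamma$, and let $A=A_0\oplus\epsilon A_0$ be the corresponding algebra. Giving $\epsilon$ the degree $\gamma$ makes $A$ a graded ring. Its components are the $G$-submodules
\[A^\lambda=V(\lambda)^*\oplus\epsilon V(\lambda-\gamma)^*,\]
where the sum is one of $T$-modules and a summand is omitted if its weight is not in $\Gamma$.

The twisted action makes the tangent space $\widetilde N$ of $\Spec A$ at $x_0$ a $B$-module. Since $\Spec A$ is smooth over $\k[\epsilon]$ at $x_0$, the quotient $\widetilde N/N$ is a line of weight $-\gamma$. A \textbf{lift} is a vector $w\in\widetilde N$ of weight $-\gamma$ with $w(\epsilon)=1$. Lifts exist, and they are unique up to adding multiples of $\bar e_{-\gamma}$. The Leibniz rule for $w$ is linear in the pair $(\xi,w|_{A_0})$, and so are the vectors $e_\alpha^{(k)}w\in N$ for $k\ge1$. We will use this to bound $\dim\cT_\gamma$.

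If $\lambda\in\Gamma$ and $\lambda-\gamma\notin\Gamma$, then $A^\lambda=V(\lambda)^*$. Restriction is then a $U$-equivariant map $\widetilde N\to V(\lambda)$, and it sends a lift $w$ to a vector $w_\lambda$ of weight $\lambda-\gamma$. For $\delta\in E(\Gamma)$ with $\delta(\gamma)>0$, we say that $w$ is \textbf{adapted to $\delta$} if $w_\lambda=0$ for all $\lambda\in\Gamma_\delta$.

\begin{lemma}\label{lem:facet}
If $\delta(\gamma)>0$, there is a lift adapted to $\delta$. For such a lift $w$, all $e_\alpha^{(k)}w$ with $\alpha\in S$ and $k\ge1$ lie in
\[N_\delta=\k\delta\oplus\bigoplus_{\beta\in R_u^+,\ \supp\beta\subset I_\delta}\k\,\bar e_{-\beta}.\]
If $\delta$ is inner, then $N_\delta=\k\delta$ and there is only one adapted lift, denoted by $w^\delta$.
\end{lemma}

\begin{proof}
The $G$-subalgebra $\bigoplus_{\lambda\in\Gamma_\delta}A^\lambda$ equals $A_0(\Gamma_\delta)$. Restriction to it is a $B$-equivariant map from $\widetilde N$ to the space (\ref{eq:N}) for $\Gamma_\delta$. This map is already surjective on $N$, with kernel $N_\delta$.
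\end{proof}

\begin{lemma}\label{lem:trivial}
Let $w$ be a $U$-invariant lift. If $w$ is adapted to every inner $\delta$ with $\delta(\gamma)>0$, then $\xi=0$. This condition holds automatically when $\gamma\notin S$.
\end{lemma}

\begin{proof}
Define $D\colon A\to\k[G]$ by $D(a)(g)=w(g^{-1}a)$. This is a $G$-equivariant derivation along the reduction map $A\to A_0\subset\k[G]$, $a\mapsto\bar a$. It satisfies $D(\epsilon)=1$ and $D(A^\lambda)\subset V(\lambda-\gamma)^*$. If $D(A)\subset A_0$, then $a\mapsto\bar a+\epsilon D(a)$ is an isomorphism with the standard law, and $\xi=0$. So we must show that $D(A^\lambda)=0$ when $\lambda\in\Gamma$ and $\delta(\lambda-\gamma)<0$ for some $\delta\in E(\Gamma)$.

If $\delta$ is a wall, then $\lambda-\gamma$ is not dominant and we are done. Let $\delta$ be inner, and take nonzero $a,a'\in A^\lambda=V(\lambda)^*$. Since $\Gamma_\delta$ contains a weight that is ample on $G/P$, we can write $a/a'=b/b'$ with $b,b'\in V(\mu)^*$ and $\mu\in\Gamma_\delta$. The relation $ab'=a'b$ holds in $A$, because $\lambda+\mu-\gamma\notin\Gamma$. As $D(b)=D(b')=0$, it gives $D(a)/a=D(a')/a'$. This rational function on $G$ is therefore left invariant, hence constant. It has weight $-\gamma$ under right translation by $B$, so it is zero.

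For the last statement write $w^\delta=w+t\bar e_{-\gamma}$. For every $\alpha\in S$, the vector $te_\alpha\bar e_{-\gamma}$ lies in $\k\delta$ and has nonzero weight, so it vanishes. By Lemma~\ref{lem:inv}, $t\bar e_{-\gamma}=0$.
\end{proof}

Lemma~\ref{lem:inv} also shows that there is at most one $U$-invariant lift.

\subsection{The weights $q\alpha$}

\begin{proposition}\label{prop:simple}
Let $\gamma=\alpha\in S$, and for $\delta\in E_\alpha$ define $c_\delta\in\k$ by $e_\alpha w^\delta=-c_\delta\,\delta$. Then the linear map $\cT_\alpha\to\k^{E_\alpha}$, $\xi\mapsto(c_\delta)$, is injective.
\end{proposition}

\begin{proof}
Suppose all $c_\delta$ vanish. If $E_\alpha\ne\emptyset$, the lifts $w^\delta$ are $U$-invariant, hence equal, and Lemma~\ref{lem:trivial} gives $\xi=0$. If $E_\alpha=\emptyset$, some wall $\delta$ is positive on $\alpha$, and $\alpha^\vee$ equals $\delta$ or $2\delta$. An adapted lift then satisfies $e_\alpha w\in\k\delta=\k\,e_\alpha\bar e_{-\alpha}$. So some lift is $U$-invariant, and again $\xi=0$.
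\end{proof}

\begin{lemma}\label{lem:frob}
Let $\xi\ne0$ and $\gamma\notin S$, and suppose that a lift $w$ is killed by $e_\alpha$ for all $\alpha\in S$. Then $\gamma=q\alpha$ with $\alpha\in S$ and $q>1$, and $e_\alpha^{(q)}w\ne0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trivial}, $w$ is not $U$-invariant. Choose $\alpha\in S$ such that $e_\alpha^{(k)}w\ne0$ for some $k\ge1$. The smallest such $k$ is a power $q>1$ of $p$. Assume that $\gamma\ne q\alpha$. Then $e_\alpha^{(q)}w$ is a multiple of $\bar e_{-\beta}$, where $\beta=\gamma-q\alpha\in R_u^+$. By Lemma~\ref{lem:inv}, $e_{\alpha'}e_\alpha^{(q)}w\neq0$ for some $\alpha'\in\supp\beta$. All other terms of the sum in (\ref{eq:serre}), with $k=q$, kill $w$. So $q\alpha+\alpha'$ is a root, which means that $q=3$, $\alpha=\alpha_1$ and $\alpha'=\alpha_2$ in type $\mathsf G_2$.

Choose $\delta$ with $\delta(\gamma)>0$ and an adapted lift $w'=w+t\bar e_{-\gamma}$. We have $\<\alpha_2^\vee,\gamma\>=\<\alpha_2^\vee,\beta\>-3<0$, so $\alpha_2\notin I_\delta$. Lemma~\ref{lem:facet} now gives $e_{\alpha_1}w'=e_{\alpha_1}^{(3)}w'=0$. The second equality forces $t\bar e_{-\gamma}\ne0$, so $\gamma$ is a root, namely $3\alpha_1+\alpha_2$. But then $e_{\alpha_1}w'=\pm t\bar e_{-(2\alpha_1+\alpha_2)}\ne0$, a contradiction.
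\end{proof}

\begin{proposition}\label{prop:q}
Let $\gamma=q\alpha$, with $\alpha\in S$ and $q>1$, be a weight of $\tg\ms$, and let $\delta\in E(\Gamma)$ be positive on $\gamma$. Then $\dim\cT_\gamma=1$ and $\delta(\gamma)=1$.
\end{proposition}

\begin{proof}
The lift $w$ is unique, and for weight reasons all $e_{\alpha'}$ with $\alpha'\in S$ kill it. By Lemmas~\ref{lem:facet} and~\ref{lem:frob}, $e_\alpha^{(q)}w=c\delta$, with $c\ne0$ when $\xi\ne0$. This gives the dimension.

Take $\xi\neq0$ and $\lambda\in\Gamma$ with $\delta(\lambda)<\delta(\gamma)$ and $p\nmid\delta(\lambda)$. Then $e_\alpha^{(q)}w_\lambda=c\delta(\lambda)v_\lambda\neq0$. So $e_{-\alpha}^{(q)}v_\lambda$ is a nonzero multiple of $w_\lambda$, and $e_\alpha$ kills it. It follows that
\begin{equation}\label{eq:cong}
\<\alpha^\vee,\lambda\>\equiv-1\pmod p.
\end{equation}
If $\delta(\gamma)>1$, this applies to all $\lambda\in\Gamma$ with $\delta(\lambda)=1$, so that $\alpha^\vee\equiv-\delta\pmod p$ on $\Z\Gamma$. Evaluating at $\gamma$ shows that $p$ divides $\delta(\gamma)$, so $\delta(\gamma)\ge3$. Then (\ref{eq:cong}) holds for both $\lambda$ and $2\lambda$, which is absurd.
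\end{proof}

\subsection{The remaining weights}
\emph{In this subsection $\xi\ne0$, and $\gamma$ is not of the form $q\alpha$ with $\alpha\in S$ and $q\ge1$.} By Lemma~\ref{lem:frob}, no lift is killed by all $e_\alpha$. In other words, the map $\xi\mapsto(e_\alpha w)_{\alpha\in S}$ is an injection
\begin{equation}\label{eq:inj}
\cT_\gamma\hookrightarrow\Bigl(\bigoplus_{\alpha\in S}\k\,\bar e_{-(\gamma-\alpha)}\Bigr)\Big/\k\,(e_\alpha\bar e_{-\gamma})_{\alpha\in S}.
\end{equation}
Fix any $\delta\in E(\Gamma)$ with $\delta(\gamma)>0$, a lift $w$ adapted to $\delta$, and $\alpha\in S$ with $e_\alpha w\ne0$. By Lemma~\ref{lem:facet}, $\beta=\gamma-\alpha$ lies in $R_u^+$ and has support in $I_\delta$. Therefore
\begin{equation}\label{eq:key}
\delta\text{ is a wall, and }\<\alpha'^\vee,\gamma\>>0\text{ for all }\alpha'\in\supp\beta\setminus I.
\end{equation}
Recall also that $\gamma$ is orthogonal to $I$.

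\begin{proposition}\label{prop:root}
If $\gamma$ is a root, then $\gamma$ and $J(\gamma)$ appear in Table~\ref{table} and $\dim\cT_\gamma=1$.
\end{proposition}

\begin{proof}
For $\gamma=\alpha_1+\alpha_2$ in type $\mathsf G_2$, neither simple root is orthogonal to $\gamma$, and $e_{\alpha_2}\bar e_{-\gamma}\ne0$. So (\ref{eq:inj}) gives the claim. In every other case, the fact that $\gamma-\alpha$ lies in $R_u^+$ implies $\<\alpha^\vee,\gamma\>\ge0$ and, by (\ref{eq:action}), $e_\alpha\bar e_{-\gamma}\ne0$. By (\ref{eq:key}), $\gamma$ is then a dominant root of its support. By (\ref{eq:inj}), there are at least two $\alpha'\in S$ with $\gamma-\alpha'\in R_u^+$.

The dominant roots from which two different simple roots can be subtracted are the highest root of $\mathsf A_n$ and the short dominant roots of $\mathsf B_n$, $\mathsf C_n$ and $\mathsf F_4$. The simple roots in question are exactly $\{\alpha_1,\alpha_n\}$, $\{\alpha_1,\alpha_n\}$, $\{\alpha_1,\alpha_2\}$ and $\{\alpha_3,\alpha_4\}$, respectively. Hence $\dim\cT_\gamma=1$. By (\ref{eq:key}), the elements of $\supp\beta$ orthogonal to $\gamma$ lie in $I$. In type $\mathsf B_n$ we have in addition $\alpha_n\notin I$, because $\gamma-\alpha_1\in R_u^+$. This yields the sets $J(\gamma)$ of the table.
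\end{proof}

\begin{proposition}\label{prop:nonroot}
If $\gamma$ is not a root, then $\gamma$ and $J(\gamma)$ appear in Table~\ref{table}, $\dim\cT_\gamma=1$, and Theorem~\ref{thm:tangent}\,{\rm(d)} holds.
\end{proposition}

\begin{proof}
The lift $w$ is unique. Since $\alpha+\beta$ is not a root, $\<\alpha^\vee,\beta\>\ge0$, and so $\alpha\notin I$.

{\bf I}. Suppose that $\beta=\alpha$. The dimension is $1$ by (\ref{eq:inj}). We have $\alpha^\vee=b\delta$ with $b\,\delta(\gamma)=4$. If $b=1$, take $\lambda\in\Gamma$ with $\delta(\lambda)=1$. Then $w_\lambda=0$, since $\lambda-2\alpha$ is not a weight of $V(\lambda)$, whereas $e_\alpha w_\lambda$ is a nonzero multiple of $e_{-\alpha}v_\lambda\neq0$. So $b$ is even.

{\bf II}. Suppose that $\beta=\alpha'$ is a simple root orthogonal to $\alpha$. Write $e_\alpha w=c\bar e_{-\alpha'}$ and $e_{\alpha'}w=c'\bar e_{-\alpha}$. The two operators commute, so $c\alpha'^\vee=c'\alpha^\vee$ in $\fa$. Evaluation at $\gamma$ gives $c=c'$. Hence the dimension is $1$, and $\alpha,\alpha'\in I_\delta$. The two coroots are multiples of $\delta$ that agree on $\gamma$, so they agree on $\Gamma$.

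{\bf III}. From now on $\beta$ is not simple. We use the following fact about root systems \cite[Proposition~3.9]{BVS}: if $\alpha$ is simple, $\beta$ is a non-simple positive root and $\alpha+\beta$ is not a root, then $\alpha+\beta-\alpha'$ is not a root for any simple $\alpha'\ne\alpha$. It implies that the dimension is $1$ and that $e_{\alpha'}w=0$ for $\alpha'\ne\alpha$.

If $\alpha\notin\supp\beta$, then $\alpha$ is orthogonal to $\supp\beta$, and all $e_{\alpha'}$ kill $e_\alpha w$. By Lemma~\ref{lem:inv}, $\beta=\alpha_1+\alpha_2$ in type $\mathsf G_2$ and $\alpha_1\in I$. This contradicts $\<\alpha_1^\vee,\gamma\>=-1$. So $\supp\beta=\supp\gamma$.

We claim that $J(\gamma)=\{\alpha\}$. Let $\alpha'$ be another element, and put $k=\<\alpha'^\vee,\beta\>$. By (\ref{eq:key}), $k>-\<\alpha'^\vee,\alpha\>$, so $k\alpha'+\alpha$ is not a root. Moreover $k\le2$: otherwise $\beta=3\alpha_1+\alpha_2$ and $\alpha=\alpha_2$ in type $\mathsf G_2$, and $\gamma$ would be a root. Thus $e_{\alpha'}^{(i)}w=0$ for $1\le i\le k$, and (\ref{eq:serre}) gives $e_{\alpha'}^{(k)}\bar e_{-\beta}=0$. On the other hand the root $\beta-k\alpha'$ involves $\alpha$, so it lies in $R_u^+$. Since $2r+k\le3$, the binomial coefficient in (\ref{eq:action}) is $1$ or $2$. This contradiction proves the claim.

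{\bf IV}. We now know that $\<\alpha'^\vee,\beta\>=-\<\alpha'^\vee,\alpha\>$ for all $\alpha'\neq\alpha$ in $\supp\beta$. In particular $\beta$ is a dominant root of its support. In type $\mathsf A_n$ we have $\beta=\omega_1+\omega_n$, so $n=2$, or $n=3$ and $\alpha=\alpha_2$. In the other types $\beta=b\,\omega_j$ for some $b$ and $j$. Then $\alpha_j$ is the only neighbor of $\alpha$ in the support, and $\<\alpha_j^\vee,\alpha\>=-b$. For short $\beta$ this happens only in type $\mathsf C_n$, $n\ge2$, with $\alpha=\alpha_1$, where $\gamma$ is a root. For long $\beta$ it happens, up to diagram automorphisms, exactly for
\[(\mathsf B_n,\alpha_1),\qquad(\mathsf B_3,\alpha_3),\qquad(\mathsf D_n,\alpha_1),\qquad(\mathsf G_2,\alpha_1).\]
All resulting weights are in the table.

Finally, let $\gamma=2\alpha_1+\alpha_2$ in type $\mathsf A_2$, with $\alpha_2\in I$. Then $e_{\alpha_2}w=0$ and $e_{\alpha_1}^{(2)}w\in\k\,\bar e_{-\alpha_2}=0$. By (\ref{eq:serre}), $e_{\alpha_1}e_{\alpha_2}e_{\alpha_1}w=0$, that is, $\alpha_1^\vee=0$ in $\fa$. As $\<\alpha_1^\vee,\gamma\>=3$, this means that $p=3$ and that $\alpha_1^\vee$ is divisible by $3$ on $\Gamma$.
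\end{proof}

\section{Multiples of a simple root in the root monoid}\label{sec:simple}

Theorem~\ref{thm:tangent} allows a simple root to have multiplicity greater than one in $\tg\ms$. The aim of this section is to show that the reduced scheme does not see such multiplicities.

\begin{proposition}\label{prop:line}
Let $\alpha\in S$. The vectors $\xi_\alpha(X)$, for $X\in\ms(\k)$, span a space of dimension at most $1$. If this space is nonzero, then no wall is positive on $\alpha$.
\end{proposition}

The proof comes after some preparation. Let $\alpha\in S\cap\Q\Gamma$, and let $u(s)=\sum_ks^ke_\alpha^{(k)}$ be the root subgroup. Let $X$ be a $\k$-point of $\ms$, and view $\k[X]$ as a law on $A_0$. The functions $f_\mu\in\k(X)$ are defined for all $\mu\in\Z\Gamma$ by multiplicativity. We consider the equation
\begin{equation}\label{eq:z}
u(s)f_\mu=(1+sz)^{\<\alpha^\vee,\mu\>}f_\mu\qquad\text{for all }s\in\k.
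\end{equation}
For $X=X_0$, an $\SL(2)$-computation gives a function $z\in\k(G/P)$ that satisfies (\ref{eq:z}) for all $\mu$. It has $e_\alpha z=-z^2$, and $f'_\lambda=zf_\lambda$ lies in $V(\lambda)^*$ whenever $\lambda\in\Gamma$ and $\<\alpha^\vee,\lambda\>>0$.

Now let $X$ be arbitrary, and let $\delta\in E(\Gamma)$ be positive on $\alpha$. For $\mu\in\Gamma_\delta$, let $W_\mu\subset V(\mu)^*$ be the sum of the weight spaces with weights in $-\mu+\N\alpha$. Such a weight can occur in $V(\nu)^*$ with $\nu<\mu$ only if $\nu\in\mu-\N\alpha$, and then $\nu\notin\Gamma$. So the multiplication and the action of $u(s)$ on $\bigoplus_{\mu\in\Gamma_\delta}W_\mu$ are the same for $X$ as for $X_0$.

If $\delta$ is a wall, it follows that $u(s)f_\mu=f_\mu$ for $\mu\in\ker\delta$. If $\delta\in E_\alpha$, choose $\lambda\in\Gamma_\delta$ with $\<\alpha^\vee,\lambda\>>0$ and put $z_\delta=f'_\lambda/f_\lambda\in\k(X)$. Then $z_\delta$ satisfies (\ref{eq:z}) for $\mu\in\ker\delta$, and $e_\alpha z_\delta=-z_\delta^2$.

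\begin{lemma}\label{lem:z}
Suppose that $E_\alpha\ne\emptyset$, and that some $z$ in an extension field of $\k(X)$ satisfies (\ref{eq:z}) for all $\mu$ in a subgroup of finite index of $\Z\Gamma$. Then $\mathscr M_X$ contains no positive multiple of $\alpha$.
\end{lemma}

\begin{proof}
For any $\mu\in\Z\Gamma$, the quotient of the two sides of (\ref{eq:z}) is a rational function of $s$ which is a root of unity and equals $1$ at $s=0$. So (\ref{eq:z}) holds for all $\mu$. Let $\delta\in E_\alpha$, with $\lambda$ as above. The case $\mu=\lambda$ gives $z=z_\delta$. Hence, for $\mu\in\Gamma$ and $m=\<\alpha^\vee,\mu\>$,
\[f_\lambda^m\cdot u(s)f_\mu=(f_\lambda+sf'_\lambda)^mf_\mu\quad\text{in }\k[X].\]
Suppose that $\gamma$ is the smallest positive multiple of $\alpha$ in $\mathscr M_X$. Comparing components of degrees $m\lambda+\mu$ and $m\lambda+\mu-\gamma$, we see that the same identity holds for the law $\xi_\gamma(X)$. Apply the derivation $w^\delta$, which kills $f_\lambda$ and $f'_\lambda$. Since $f'_\lambda(x_0)=0$, we obtain $w^\delta(u(s)f_\mu)=w^\delta(f_\mu)$. Thus for $k\ge1$ the vector $e_\alpha^{(k)}w^\delta\in\k\delta$ kills all $f_\mu$, and so it is zero. The lifts $w^\delta$ are therefore $U$-invariant, hence equal. Lemma~\ref{lem:trivial} gives $\xi_\gamma(X)=0$, a contradiction.
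\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:line}]
Let $\xi_\alpha(X)\ne0$. Then $\alpha\in\mathscr M_X\subset\Z\Gamma$, and $E_\alpha\ne\emptyset$ by Proposition~\ref{prop:simple}. For distinct $\delta,\delta'\in E(\Gamma)$, the subgroup $\ker\delta+\ker\delta'$ has finite index in $\Z\Gamma$. So Lemma~\ref{lem:z} shows that no wall is positive on $\alpha$, and that the functions $z_\delta$, for $\delta\in E_\alpha$, are pairwise distinct.

Let $\delta\in E_\alpha$ and $\mu\in\Gamma$. The element $f_\lambda\,e_\alpha f_\mu-\<\alpha^\vee,\mu\>f'_\lambda f_\mu$ of $\k[X]$ has weight $\alpha-\lambda-\mu$, and its component of degree $\lambda+\mu$ vanishes. It is therefore a scalar multiple of $f_{\lambda+\mu-\alpha}$. Passing to $\xi_\alpha(X)$ and applying $w^\delta$, we find that the scalar is $w^\delta(e_\alpha f_\mu)=c_\delta\delta(\mu)$, with $c_\delta$ as in Proposition~\ref{prop:simple}. Thus, for all $\mu\in\Z\Gamma$,
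\begin{equation}\label{eq:log}
e_\alpha f_\mu/f_\mu=\<\alpha^\vee,\mu\>z_\delta+c_\delta\,\delta(\mu)f_{-\alpha}.
\end{equation}
For $\delta'\neq\delta$ in $E_\alpha$, the same weight argument gives $z_\delta-z_{\delta'}=tf_{-\alpha}$ with $t\in\k$, and $t\neq0$ by the first paragraph. Take the logarithmic derivative along $e_\alpha$ and use (\ref{eq:log}):
\[-z_\delta-z_{\delta'}=-2z_\delta-c_\delta\,\delta(\alpha)f_{-\alpha}.\]
So $c_\delta\,\delta(\alpha)=-t$, and by symmetry $c_{\delta'}\,\delta'(\alpha)=t$. Hence $c_\delta$ and $c_{\delta'}$ are nonzero and their ratio does not depend on $X$. Proposition~\ref{prop:simple} finishes the proof.
\end{proof}

\section{The irreducible components of $(\ms)_{\mathrm{red}}$}\label{sec:components}

Choose a minimal set of homogeneous generators of $\cR_{\mathrm{red}}$. Their degrees are weights of $\tg\ms$, and they are pairwise distinct by Theorem~\ref{thm:tangent}(a) and Proposition~\ref{prop:line}. Let $\Sigma$ be the set of these degrees, and let $t_\sigma$ be the generator of degree $\sigma$. We obtain a closed equivariant embedding of $(\ms)_{\mathrm{red}}$ into the multiplicity-free $\Tad$-module $\k^\Sigma$. For a $\k$-point $X$ put $\Sigma_X=\{\sigma\in\Sigma:t_\sigma(X)\ne0\}$, so that $\mathscr M_X=\N\Sigma_X$. We can now complete the proof of Theorem~\ref{thm:A}.

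\begin{theorem}\label{thm:main}
For every $\k$-point $X$ of $\ms$, distinct $\sigma,\tau\in\Sigma_X$ satisfy $(\sigma,\tau)\le0$, and $\Sigma_X$ is linearly independent. The orbit closure of $X$ is the coordinate subspace $\k^{\Sigma_X}$. In particular, Conjecture~\ref{conj} holds in every characteristic other than $2$.
\end{theorem}

By linear independence, the orbit of $X$ consists of all points with the same nonzero coordinates. This has the following consequence.

\begin{corollary}\label{cor:unique}
Let $X$ be an affine spherical $G$-variety such that $\k[X]$ has a good filtration. Then $\mathscr M_X$ is free. Among such varieties, $X$ is determined up to $G$-isomorphism by its weight monoid and its root monoid, and there are only finitely many with a given weight monoid.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that distinct $\sigma,\tau\in\Sigma_X$ have $(\sigma,\tau)>0$. By Proposition~\ref{prop:acute} below, we may assume that $\sigma=q\alpha$ and $\tau=\alpha+\beta$, with $\{\alpha,\beta\}$ of type $\mathsf A_2$, and no other element of $\Sigma$ has support in $\{\alpha,\beta\}$. A limit of $X$ under a suitable one-parameter subgroup of $\Tad$ retains exactly the coordinates with support in $\{\alpha,\beta\}$. Its root monoid is $\N\sigma+\N\tau$, which Proposition~\ref{prop:A2} forbids.

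Vectors in an open half-space with pairwise nonpositive inner products are linearly independent. So the orbit of $X$ is dense in $\k^{\Sigma_X}$, and $(\ms)_{\mathrm{red}}$ is the union of these finitely many subspaces.
\end{proof}

\begin{proposition}\label{prop:acute}
Let $\sigma,\tau\in\Sigma$ be distinct, with $(\sigma,\tau)>0$. Then, up to order, $\sigma=q\alpha$ and $\tau=\alpha+\beta$, where $\{\alpha,\beta\}\subset S$ has type $\mathsf A_2$. No wall is positive on $\alpha$, and no other element of $\Sigma$ has support in $\{\alpha,\beta\}$.
\end{proposition}

\begin{proof}
We first show that $\gamma\in\Sigma$ is determined by $J(\gamma)$. Since $\gamma$ is orthogonal to $I$, an element of $I$ adjacent to $\supp\gamma$ belongs to $\supp\gamma$. So $\supp\gamma$ is the union of the connected components of $I\cup J(\gamma)$ that meet $J(\gamma)$. By Table~\ref{table}, it remains to see that $\Sigma$ contains at most one multiple of a simple root $\alpha$. If $q\alpha\in\Sigma$ with $q>1$, then $q\alpha$ is primitive in $\Z\Gamma$, which excludes the other multiples in the table. If $2\alpha\in\Sigma$, then some wall is positive on $\alpha$, and $\alpha\notin\Sigma$ by Proposition~\ref{prop:line}.

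Since $\tau$ is orthogonal to $I$, there is $\alpha\in J(\sigma)$ with $\<\alpha^\vee,\tau\>>0$, and then $\alpha\in J(\tau)$. If $\sigma=\alpha+\alpha'$ had type $\mathsf A_1\times\mathsf A_1$, Theorem~\ref{thm:tangent}(d) would give $\alpha'\in J(\tau)$ as well, and so $J(\tau)=J(\sigma)$. By symmetry, neither weight has this type. If $J(\sigma)$ and $J(\tau)$ both had two elements, then $\sigma$ and $\tau$ would be roots, and so would $\sigma-\tau$. One support would contain the other, and again $J(\sigma)=J(\tau)$.

Up to order, we therefore have $J(\sigma)=\{\alpha\}$ and $J(\tau)=\{\alpha,\beta\}$, where $\tau$ is a root of type $\mathsf A_n$, $\mathsf B_n$, $\mathsf C_n$ or $\mathsf G_2$. In each of these cases $\<\alpha^\vee,\tau\>=1$ and $\supp\sigma=\supp\tau\setminus\{\beta\}$. For type $\mathsf C_n$ this support has type $\mathsf C_{n-1}$, with $\alpha$ as its short end, and the table has no such entry. In the other cases it has type $\mathsf A$, with $\alpha$ at an end. Because $\<\alpha^\vee,\tau\>=1$, Theorem~\ref{thm:tangent}(d) leaves only $\sigma=q\alpha$. Hence $\tau=\alpha+\beta$.

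A wall $\delta$ that is positive on $\alpha$ would equal $\alpha^\vee$, again because $\<\alpha^\vee,\tau\>=1$, and so $\delta(\sigma)=2q$. This is impossible, by Theorem~\ref{thm:tangent}(b) if $q>1$ and by Proposition~\ref{prop:line} if $q=1$. By Theorem~\ref{thm:tangent}(c) some wall is positive on $\tau$, and it must be proportional to $\beta^\vee$. Thus $\<\beta^\vee,\tau\>>0$, and the type is $\mathsf A_2$. Finally, a multiple of $\beta$ in $\Sigma$ would also form an acute angle with $\tau$. By what we just proved, no wall could then be positive on $\beta$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:A2}
Let $\{\alpha,\beta\}\subset S$ have type $\mathsf A_2$, and put $\sigma=q\alpha$ and $\tau=\alpha+\beta$. No $\k$-point of $\ms$ has root monoid $\N\sigma+\N\tau$.
\end{proposition}

\begin{proof}
Suppose that $X$ is such a point.

{\bf I}. We reduce to $G=\SL(3)\times Z$, with $Z$ a torus. Let $L$ be the Levi subgroup with simple roots $\alpha$ and $\beta$. The weight spaces of $V(\lambda)^*$ with weights in $-\lambda+\N\alpha+\N\beta$ add up to the corresponding module for $L$ \cite[II.5.21]{J}. For weight reasons, their sum $A'$ over all $\lambda\in\Gamma$ is an $L$-stable subalgebra for every law $A$. This defines a $T$-equivariant morphism from $\ms$ to the moduli scheme of $\Gamma$ for $L$.

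Its differential is injective on $\cT_\sigma$ and on $\cT_\tau$. Indeed, by (\ref{eq:N}), restriction to $A'$ identifies the part of $\widetilde N$ with weights in $-\N\alpha-\N\beta$ with the tangent space of $\Spec A'$. If $A'$ is a trivial deformation, then differentiation with respect to $\epsilon$ gives a $(U\cap L)$-invariant lift that is adapted to every $\delta$ positive on the weight in question. For weight reasons, the corresponding lift for $A$ is $U$-invariant and adapted to the same $\delta$. So $A$ is trivial by Lemma~\ref{lem:trivial}.

The image of $X$ therefore has the same root monoid as $X$, and we may replace $G$ by $L$. Passing to a central cover does not change the laws. So we take $G=\SL(3)\times Z$ and $\alpha=\alpha_1$. The weights $\sigma$ and $\tau$ are indecomposable in $\mathscr M_X$, so they lie in $\Sigma$. By Proposition~\ref{prop:acute} no wall is positive on $\alpha$, and hence $E_\alpha\ne\emptyset$.

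{\bf II}. The orbit closure of $X$ is a plane with coordinates $t_\sigma,t_\tau$. Over the line $t_\tau=1$ we get a flat family $\mathcal X\to\mathbb A^1$ of finite type. Its fibers away from $0$ are isomorphic to $X$, and its fiber $X_1$ over $0$ has root monoid $\N\tau$. We identify $X_1$. Let
\[Q=\{(y,\eta)\in\k^3\times(\k^3)^*:\eta(y)=1\}\times Z=G/H,\]
where $H\simeq\SL(2)$ fixes the first basis vector and the first coordinate. For a dominant weight $\lambda=m\omega_1+n\omega_2+\chi$, with $\chi$ a character of $Z$, let $F_\lambda\subset\k[Q]$ be $\chi$ times the space of forms of bidegree $(m,n)$. Put $F_\lambda=0$ if $\lambda$ is not dominant. Then $F_{\lambda-\tau}\subset F_\lambda$, and $F_\lambda/F_{\lambda-\tau}\simeq V(\lambda)^*$ is the space of such forms on the flag variety $\eta(y)=0$.

By Theorem~\ref{thm:tangent}(c), if $\lambda\in\Gamma$ and $\lambda-\tau$ is dominant, then $\lambda-\tau\in\Gamma$. Hence $\sum_{\lambda\in\Gamma}F_\lambda$ is an algebra of type $\Gamma$, and its root monoid is contained in $\N\tau$. Its spectrum is not $X_0$, because $H$ fixes a point of the dense orbit, while the stabilizer of $x_0$ is solvable. As $\Sigma\cap\N\tau=\{\tau\}$, only the coordinate $t_\tau$ is nonzero at this point of $\ms$. So it is isomorphic to $X_1$.

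{\bf III}. We show that $H$ also fixes a point of the dense orbit of $X$. Let $x\in X_1$ be the image of the base point of $Q$. Let $\iota=\operatorname{diag}(1,-1,-1)\in H$, let $K$ be its centralizer in $G$, and let $K_0$ be the central torus of $K$. Then $K=K_0H$ and $H=[K,K]$. The ratios $y_i/y_j$ and $\eta_i/\eta_j$ are rational functions on $X_1$, so they define an equivariant map $Gx\to\mathbb P^2\times(\mathbb P^2)^*$. The image of $x$ is an isolated fixed point of $\iota$, with stabilizer $K$. Hence, near $x$, the fixed locus $X_1^\iota$ is $Kx=K_0x$.

The family $\mathcal X$ is smooth over $\mathbb A^1$ at $x$. Since $p\ne2$, so is $\mathcal X^\iota$. Let $W$ be the irreducible component of $\mathcal X^\iota$ through $x$. It is $K$-stable, it dominates $\mathbb A^1$, and its fibers have dimension $\dim K_0x$. Take a general point $x'\in W$. By semicontinuity of orbit dimensions, $Gx'$ is dense in a fiber isomorphic to $X$, and
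\[\dim K_0x\le\dim K_0x'\le\dim Kx'\le\dim K_0x.\]
So $K=K_0K_{x'}$. As $K_0$ is central, $K_{x'}$ contains $[K,K]=H$.

{\bf IV}. By part III, $\k[X]$ embeds equivariantly into $\k[Q]$. For $\mu=m\omega_1+n\omega_2+\chi$ in $\Z\Gamma$, the $B^-$-eigenfunction $f_\mu$ is then a scalar multiple of $y_1^m\eta_3^n\chi$. So (\ref{eq:z}) holds for all $\mu$, with $z=\pm y_2/y_1$. Lemma~\ref{lem:z} now contradicts $\sigma\in\mathscr M_X$.
\end{proof}

We end with the three examples announced in the introduction. In all of them $G=\SL(2)$, with simple root $\alpha$.

\begin{remark}\label{rem:frobenius}
Let $q>1$ and $\Gamma=\N q\alpha$. Let $B$ act on $\mathbb A^1$, with $T$ acting through $q\alpha$ and $u(s)$ acting as translation by $s^q$. Filtering by the degree along $\mathbb A^1$ and using $H^1(\mathbb P^1,\mathcal O(n))=0$ for $n\ge0$, one sees that $\k[G\times^B\mathbb A^1]$ is of type $\Gamma$. Its spectrum is not $X_0$, since $T$ fixes a point of its dense orbit. By Theorem~\ref{thm:tangent}, $\ms$ is a line of weight $q\alpha$. For the same monoid in characteristic $0$, the tangent space vanishes and $\ms$ is a point.
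\end{remark}

\begin{remark}\label{rem:two}
Let $p=2$ and $\Gamma=\N\alpha$. Then $A_0=\k[a,b,c]/(b^2-ac)$, where $a,b,c$ stand for $x^2,xy,y^2$. Over $C=\k(t)$, the algebra $A=C[a,b,c]/(b^2-ac-t)$ is of type $\Gamma$. It is not isomorphic to $C\otimes A_0$, because $\Spec A$ has no $G$-fixed $C$-point. However, $a$ and $c$ span a submodule of $V(\alpha)^*$ with trivial quotient. So the substitution $b\mapsto b+\sqrt t$ is equivariant, and it makes the two algebras isomorphic over $C(\sqrt t)$. Distinct $C$-points of a scheme stay distinct over a field extension. Hence no scheme represents the moduli functor.
\end{remark}

\begin{remark}\label{rem:nonnormal}
Let $p$ be odd and $n=2p^2$. Identify $\Lambda$ with $\Z$, and let $\Gamma=\{0,n+1,n+2,\dots\}$. For $r\in\{2,3\}$, the vector $e_{-\alpha}^{(r)}v_{n+r-1}$ is $U$-invariant, because $p$ divides $\binom{n+j-1}{j}$ for $1\le j\le3$. Dualizing, we get nonzero $G$-maps $\partial_r\colon V(n+r-1)^*\to V(n-r-1)^*$. Since $2(n-4)\ge n+3$, the subspaces
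\[\k\oplus(1+t_2\partial_2)V(n+1)^*\oplus(1+t_3\partial_3)V(n+2)^*\oplus\bigoplus_{m\ge n+3}V(m)^*\]
are subalgebras of $\k[G/U]$. They define an equivariant morphism $\mathbb A^2\to\ms$, where $t_r$ has degree $r\alpha$. A first order trivialization in the direction $t_r$ would extend $\partial_r$ to an equivariant derivation $A_0\to\k[G/U]$. This would give a nonzero vector of weight $-r\alpha$ in $N$, and there is none. So the differential at the origin is injective, and by the grading the morphism is a closed embedding. Thus $\ms$ contains infinitely many orbits, and the cuspidal cubic $t_2^3=t_3^2$ is an orbit closure.
\end{remark}

\end{document}
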